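# Estimating Large Discrete Games of Complete Information: The Exact Cost of Unrestricted Equilibrium Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leaving equilibrium selection unrestricted makes discrete games partially identified and hard to estimate. This paper determines the worst-case order of the resulting loss of precision and shows that one concave program attains it. I study logit games with $I$ players in which no player has weight above $1/d$ in another's payoff. Interactions may have either sign and any fixed strength, strategies may be mixed, and the game may be observed only once. Absent collinearity, an ordinary logit regression on realized actions estimates payoffs at rate $d^{-1/2}$ under every selection rule, and at rate $I^{-1/2}+d^{-1}$ when interactions are weak. Neither rate can be improved. In the linear-in-means game, the minimax rate changes from one to the other when the interaction coefficient crosses 4. I also extend Koh's convex outer set to mixed strategies and prove that its worst-case width is within a factor of order $\sqrt{\log d}$ of that of the sharp identified set.

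**Keywords:** Discrete games, networks, partial identification, logit, mixed strategies, minimax rate

## 1 Introduction

A researcher who does not model equilibrium selection can generally only bound the parameters of a discrete game. Under pure-strategy play, the sharp bounds are described by one inequality for each set of action profiles (Galichon and Henry, 2011). This description does not say how wide the bounds are, and it becomes unmanageable beyond a few players.

Koh (2026) keeps only the inequalities for single profiles, which are convex and have a logit closed form. His examples suggest that little is lost, but there is no general guarantee. The method also excludes mixed strategies and needs many replications of a small game. He lists large network games, and inference that exploits convexity, as open directions.

This paper asks how precisely any procedure can estimate a large game under unrestricted selection, and whether a convex procedure can do as well. The answer is easiest to state for the binary linear-in-means game. There are $I$ players, each neighbor has weight at most $1/d$, and the interaction coefficient satisfies $|\Delta|\le\bar\Delta$. The minimax error in estimating $\Delta$ is of exact order

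$$
\frac1{\sqrt I}+\frac1d\quad\text{if }\bar\Delta<4,
\qquad\qquad
\frac1{\sqrt d}\quad\text{if }\bar\Delta>4. \tag{1}
$$

For $4<\bar\Delta<8$, the lower bound assumes that $I$ is not exponentially large in $d$. Both rates are attained by a logit regression of each player's action on her neighbors' realized actions. This estimator ignores simultaneity and computes no equilibria, yet no use of the sharp restrictions improves its worst-case rate.

Section 2 sets up a general multinomial model. In Section 3, I show that the singleton inequalities remain valid under mixed strategies after a uniform relaxation, and I bound the expected number of equilibria. These results bound the width of the convex outer set and give a convex finite-sample confidence set from one observed game. Section 4 proves the upper bounds in (1) for the general model. Section 5 proves the lower bounds by finding selection rules under which different parameters generate the same data.

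### 1.1 Related Literature

The paper builds on the partial-identification approach of Tamer (2003), Andrews, Berry and Jia (2004), Ciliberto and Tamer (2009), Galichon and Henry (2011), and Beresteanu, Molchanov and Molinari (2011). Fan and Yang (2025) and Koh (2026) develop tractable outer sets. I take the singleton likelihood and its log-concavity from Koh. My contribution is to quantify the width of the sharp and outer sets and to find the best attainable rate. I know of no earlier matching upper and lower bounds for this problem.

The closest work on large games is Menzel (2016), who obtains limit theory for anonymous games without restricting selection. A single anonymous game corresponds to $d=I-1$, where both rates in (1) reduce to $I^{-1/2}$. On general networks, Leung (2020) studies computation under weak interactions, and Leung and Moon (2025) obtain limit theory under weak interactions and restricted selection. My weak-interaction argument shares their use of dominant strategies to limit dependence. Pęski (2021) characterizes equilibrium averages in binary coordination games with small network weights. His use of the metric entropy of neighborhood averages, and of disjoint complete graphs as extremal networks, anticipates parts of my approach. The value 4 is the multiplicity threshold of Brock and Durlauf (2001) in the present normalization.

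Epstein, Kaido and Seo (2016), Kaido and Zhang (2025), and Gao and Li (2026) develop selection-robust inference. The last paper obtains finite-sample validity from a single network. These papers concern coverage, whereas my main concern is precision.

Several tools are borrowed. McLennan (2005) counts equilibria with an integral formula of Kac–Rice type. Separating the large singular values of an interaction matrix is familiar from mean-field approximation (Basak and Mukherjee, 2017; Eldan, 2020). Lemma 2 follows Rudelson and Vershynin (2013), Lemma 5 is an inequality of the type in Ahlswede and Gács (1976), and Theorem 2 uses a classical square-root likelihood-ratio argument (Wong and Shen, 1995). The estimator resembles the pseudolikelihood of Besag (1975), but here its factors are not conditional probabilities and its score need not have mean zero.

## 2 Model and Setup

### 2.1 Discrete Game and Data

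Each player $i=1,\dots,I$ chooses $y_i\in\{0,\dots,K-1\}$. Let $\mathbf y_i\in\mathbb R^K$ be the indicator vector of this choice. Her *exposure* to the other players is

$$
s_i(y)=\sum_jW_{ij}\mathbf y_j\in\mathbb R^q,
$$

where the $q\times K$ matrices $W_{ij}$ are known. Write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms, and let $w_{ij}=\|W_{ij}\|_F$.

**Assumption 1 (Network).** For some $d\in[1,I]$ and all $i,j$,
$$
w_{ii}=0,\qquad w_{ij}\le 1/d,\qquad \sum_kw_{ik}\le1,\qquad \sum_kw_{kj}\le1 .
$$

Player $i$'s payoff is $v_i^\theta(y_i,s_i(y))+\varepsilon_i(y_i)$, where

$$
v_i^\theta(a,s)=o_i(a,s)+\theta^\top z_i(a,s).
$$

The functions $o_i$ and $z_i$ are known. They incorporate covariates, on which I condition throughout. Call a family of functions $g_i(a,\cdot):\mathbb R^q\to\mathbb R$ *regular* if each is twice continuously differentiable and $|g_i(a,0)|$, $|\nabla g_i(a,s)|$ and $\|\nabla^2g_i(a,s)\|$ are everywhere at most a fixed constant $\kappa$.

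**Assumption 2 (Payoffs).** The shocks $\varepsilon_i(a)$ are independent standard Type-I extreme value variables, observed by all players. The parameter space $\Theta\subset\mathbb R^p$ is compact and convex. Each $v^\theta$ with $\theta\in\Theta$, and each coordinate of $z$, is regular.

The constant $\kappa$ need not be small. Unless stated otherwise, $c,C>0$ depend only on $(K,q,\kappa)$ and may change from line to line. I write

$$
N=I/d,\qquad \ell=\log(3d).
$$

An *outcome at $\theta$* is any random profile $Y$, jointly distributed with $\varepsilon$, that almost surely lies in the support of some Nash equilibrium. The econometrician observes one outcome at $\theta_0$.

Many markets form one game with block-diagonal weights, and selection may be dependent across markets. Vector decisions, as in Jia (2008), fit the framework if the game that treats each coordinate as a separate player satisfies the assumptions. Every pure equilibrium of the original game is an equilibrium of that game.

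**Example 1 (Linear-in-means game).** Actions are binary, and $s_i(y)=\sum_jw_{ij}y_j$ for a doubly stochastic matrix satisfying Assumption 1. The gain from choosing 1 is
$$
h_i+\Delta s_i(y)-\epsilon_i,
$$
where $\epsilon_i$ has the standard logistic distribution function $F$. A *clique* of size $n$ has $w_{ij}=1/(n-1)$ for all $i\ne j$.

### 2.2 Generalized Likelihood and Sharp Identification

A distribution $\phi$ on profiles is *feasible at $\theta$* if it is the law of an outcome at $\theta$. The sharp identified set $\Theta^{\rm sharp}(\phi)$ collects all such $\theta$. Requiring pure strategies, or requiring $Y$ to be drawn with the equilibrium mixing probabilities, can only shrink this set. My upper bounds therefore cover those conventions. The lower bounds use only pure equilibria.

The probability that $y$ is a pure equilibrium is Koh's singleton likelihood,

$$
\mathcal L_\theta(y)=\prod_i\mathcal M_i^\theta(y_i\mid s_i(y)),
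\qquad
\mathcal M_i^\theta(a\mid s)=\frac{\exp v_i^\theta(a,s)}{\sum_b\exp v_i^\theta(b,s)} .
$$

It is log-concave in $\theta$. The *logit estimator* is any $\hat\theta\in\arg\max_{\theta\in\Theta}\mathcal L_\theta(Y)$.

To measure variation in the regressors, let

$$
\|\delta\|_y^2=\frac1I\sum_i\sum_{a<b}\Big(\delta^\top\big[z_i(a,s_i(y))-z_i(b,s_i(y))\big]\Big)^2,
\qquad
\lambda(y)=\min_{|\delta|=1}\|\delta\|_y^2 .
$$

Thus $\|\theta-\theta'\|_y$ measures the discrepancy in payoff differences, and $\lambda(Y)$ is the smallest eigenvalue of an observed Gram matrix.

## 3 Convex Outer Sets

### 3.1 Mixed Strategies and the Number of Equilibria

Let $\mathcal N_\theta(y)$ be the number of Nash equilibria, pure or mixed, whose support contains $y$.

**Theorem 1 (Counting equilibria).** *Under Assumptions 1 and 2, there is a constant $C_1$ such that, for every $\theta\in\Theta$:*

*(a) $\mathbb E\,\mathcal N_\theta(y)\le e^{C_1N}\mathcal L_\theta(y)$ for every $y$;*

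*(b) $\sum_y\mathcal L_\theta(y)\le e^{C_1N\ell}$.*

*Proof.* See Appendix A.1.

The expected number of equilibria is therefore at most $\exp(CI\log(3d)/d)$. The order of this exponent cannot be reduced, as a remark in Appendix A.4 shows.

Any $\phi$ feasible at $\theta$ satisfies $\phi(y)\le\mathbb E\mathcal N_\theta(y)$. Hence the convex set

$$
\Theta^{\rm out}(\phi)=\{\theta\in\Theta:\ \phi(y)\le e^{C_1N}\mathcal L_\theta(y)\text{ for all }y\}
$$

contains the sharp set even under mixed play. It also contains Koh's outer set, which omits the factor $e^{C_1N}$.

### 3.2 Tightness and Finite-Sample Inference

**Theorem 2 (Width of convex sets).** *Suppose Assumptions 1 and 2 hold.*

*(a) For every $\phi$ and all $\theta,\theta'\in\Theta^{\rm out}(\phi)$,*
$$
\mathbb E_\phi\|\theta-\theta'\|_Y^2\le C\ell/d .
$$

*(b) There is a constant $C_2$ with the following property. For $\alpha\in(0,1)$, let $t_\alpha=C_2(N+p)\ell+2\log(1/\alpha)$ and*
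$$
\hat\Theta=\{\theta\in\Theta:\ \log\mathcal L_\theta(Y)\ge\log\mathcal L_{\hat\theta}(Y)-t_\alpha\}.
$$
*For every outcome at $\theta_0$, with probability at least $1-\alpha$,*
$$
\theta_0\in\hat\Theta\qquad\text{and}\qquad\sup_{\theta\in\hat\Theta}\|\theta-\theta_0\|_Y^2\le Ct_\alpha/I .
$$

*Proof.* See Appendix A.2.

The idea is that if two distant parameters both give the data a high likelihood, their midpoint gives it a much higher one. Summing over profiles would then give the midpoint game more equilibria than Theorem 1 allows.

The set $\hat\Theta$ is defined by one convex inequality with $I$ terms and needs no estimate of choice probabilities. The constants do not depend on $p$. Bounded market-level shocks can therefore be included in $\theta$ as fixed effects, and $O(I/d)$ such effects leave the order of the bound unchanged.

## 4 The Logit Estimator

For estimation, the logarithm in Theorem 2 can be removed. The rate improves further under the following condition.

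**Assumption 3 (Weak interactions).** There is $\rho<1$ with the following property. For every $\theta\in\Theta$, player $i$, and nonempty product set $\times_{j\ne i}R_j$ of opponents' actions, the probability that $i$ has no strictly dominant action against that set is at most $\rho\sum_{j:|R_j|>1}w_{ij}$.

In Example 1, this event confines $\epsilon_i$ to an interval of length $|\Delta|\sum_{j:|R_j|>1}w_{ij}$. Since $F'\le1/4$, the assumption holds whenever $|\Delta|\le\bar\Delta<4$.

**Theorem 3 (Upper bounds).** *Suppose Assumptions 1 and 2 hold, and let $Y$ be any outcome at $\theta_0$.*

*(a) $\mathbb E\big[\lambda(Y)|\hat\theta-\theta_0|\big]\le Cp\,d^{-1/2}$.*

*(b) Under Assumption 3, $\mathbb E\big[\lambda(Y)|\hat\theta-\theta_0|\big]\le Cp\,(I^{-1/2}+d^{-1})$, where $C$ also depends on $\rho$.*

*In each case, the diameter of $\Theta^{\rm sharp}(\phi)$ is at most twice the right-hand side divided by $\mathbb E_\phi\lambda(Y)$.*

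*Proof.* See Appendix A.3.

For fixed $p$ and $\lambda(Y)$ bounded away from zero, logit is thus consistent from a single game whenever $d\to\infty$, however slowly. The proof of (a) shows that, with high probability, every equilibrium is close to the profile of best responses to one member of a deterministic family of exposure vectors. For each member, these responses are independent across players. The family has effective dimension $O(I/d)$, so choosing among its members can move a sample average by only $O(d^{-1/2})$.

## 5 Lower Bounds

### 5.1 Observational Equivalence

Consider Example 1 on a clique of size $n$, with a common intercept and $\theta=(h,\Delta)$. Call two parameters *$\eta$-equivalent* if there are selections of pure equilibria under which the two laws of $Y$ are within total variation distance $\eta$. Parameters that are $0$-equivalent belong to a common sharp identified set.

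**Theorem 4 (Observational equivalence).** *Fix $\theta^\circ=(h^\circ,\Delta^\circ)$. There are $c>0$ and $n_0$, depending on $\theta^\circ$, such that the following hold for $n\ge n_0$.*

*(a) If $0<\Delta^\circ<4$, every $\theta$ with $|\theta-\theta^\circ|\le c/n$ is $0$-equivalent to $\theta^\circ$.*

*(b) If $\Delta^\circ>4$ and $h^\circ=-\Delta^\circ/2$, every $\theta$ with $|\theta-\theta^\circ|\le c/\sqrt n$ is $e^{-cn}$-equivalent to $\theta^\circ$. If also $\Delta^\circ\ge8$, it is $0$-equivalent.*

*Proof.* See Appendix A.4.

The two distances reflect two kinds of multiplicity. Under weak interactions, equilibria typically differ in the actions of a few players, so selection moves the group average by about $1/n$. Under strong interactions there are two distant equilibria, each with its own sampling noise of order $n^{-1/2}$. A selection rule can favor the one whose noise points toward a false parameter. This bias does not average out across groups.

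### 5.2 The Minimax Rate

In Example 1, fix $\bar\Delta>0$. Suppose that the intercepts are known, with $|h_i|\le\bar\Delta$, so that $\theta=\Delta\in[-\bar\Delta,\bar\Delta]$. For integers $1\le d<I$, define

$$
\mathcal R(I,d)=\sup_{w,h}\ \inf_{\tilde\Delta}\ \sup_{\Delta,\,Y}\ \mathbb E|\tilde\Delta(Y)-\Delta| .
$$

The infimum is over all estimators, and the inner supremum is over parameters and their outcomes.

**Theorem 5 (Minimax rate).** *With constants depending only on $\bar\Delta$:*

*(a) If $\bar\Delta<4$, then $\mathcal R(I,d)\asymp I^{-1/2}+d^{-1}$.*

*(b) If $\bar\Delta>4$, then $\mathcal R(I,d)\asymp d^{-1/2}$ whenever $\log I\le cd$. If $\bar\Delta\ge8$, this holds for all $I>d$.*

*The logit estimator attains both rates.*

*Proof.* See Appendix A.5.

In this model, Theorem 2 bounds the length of the convex outer set by $C\sqrt{\ell/d}$ on every network. For $\bar\Delta\ge8$, Theorem 4 gives sharp sets of length at least $c/\sqrt d$. Discarding all non-singleton inequalities therefore increases the worst-case width by at most a factor of order $\sqrt\ell$.

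## 6 Conclusion

In large logit games, the worst-case cost of unrestricted equilibrium selection is of order $1/d$ under weak interactions and $1/\sqrt d$ under strong ones. An ordinary logit regression attains these limits, with or without mixed strategies.

Several questions remain. The optimality statements are worst-case, and particular networks or selection rules can be more informative. I have not determined the rate at $\bar\Delta=4$, or for $4<\bar\Delta<8$ with exponentially many players. Finally, the constants are conservative, so the bounds say little about games with two or three players, and practical use of Theorem 2 would require a sharper critical value.

## References

Ahlswede, R., and P. Gács (1976). Spreading of sets in product spaces and hypercontraction of the Markov operator. *Annals of Probability* 4.

Andrews, D., S. Berry, and P. Jia (2004). Confidence regions for parameters in discrete games with multiple equilibria. Working paper.

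Basak, A., and S. Mukherjee (2017). Universality of the mean-field for the Potts model. *Probability Theory and Related Fields* 168.

Beresteanu, A., I. Molchanov, and F. Molinari (2011). Sharp identification regions in models with convex moment predictions. *Econometrica* 79.

Besag, J. (1975). Statistical analysis of non-lattice data. *The Statistician* 24.

Brock, W., and S. Durlauf (2001). Discrete choice with social interactions. *Review of Economic Studies* 68.

Ciliberto, F., and E. Tamer (2009). Market structure and multiple equilibria in airline markets. *Econometrica* 77.

Eldan, R. (2020). Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. *Probability Theory and Related Fields* 176.

Epstein, L., H. Kaido, and K. Seo (2016). Robust confidence regions for incomplete models. *Econometrica* 84.

Fan, Y., and C. Yang (2025). Estimating discrete games with many firms and many decisions. *Journal of Political Economy* 133.

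Galichon, A., and M. Henry (2011). Set identification in models with multiple equilibria. *Review of Economic Studies* 78.

Gao, W. Y., and M. Li (2026). Single-network finite-sample inference in strategic network formation models. arXiv:2607.27505.

Jia, P. (2008). What happens when Wal-Mart comes to town. *Econometrica* 76.

Kaido, H., and Y. Zhang (2025). Universal inference for incomplete discrete choice models. arXiv:2501.17973.

Koh, P. S. (2026). Estimating discrete games of complete information: Bringing logit back in the game. arXiv:2205.05002, first posted 2022.

Leung, M. (2020). Equilibrium computation in discrete network games. *Quantitative Economics* 11.

Leung, M., and H. R. Moon (2025). Normal approximation in large network models. arXiv:1904.11060.

McLennan, A. (2005). The expected number of Nash equilibria of a normal form game. *Econometrica* 73.

Menzel, K. (2016). Inference for games with many players. *Review of Economic Studies* 83.

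Pęski, M. (2021). Fuzzy conventions. arXiv:2108.13474.

Rudelson, M., and R. Vershynin (2013). Hanson–Wright inequality and sub-Gaussian concentration. *Electronic Communications in Probability* 18.

Strassen, V. (1965). The existence of probability measures with given marginals. *Annals of Mathematical Statistics* 36.

Tamer, E. (2003). Incomplete simultaneous discrete response model with multiple equilibria. *Review of Economic Studies* 70.

Wong, W. H., and X. Shen (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. *Annals of Statistics* 23.

# Appendix

## A Proofs

I suppress $\theta$ when it is fixed. Let $b_i(s)$ be the almost surely unique maximizer of $v_i(a,s)+\varepsilon_i(a)$. Assumption 1 gives $|s_i(y)|\le1$. Two elementary facts are used repeatedly.

**(F1)** Suppose payoff vectors $V,V'$ differ by at most $\delta$ in each coordinate. With the same shocks, the probability that $a$ is optimal under both is at least $e^{-2\delta}$ times the probability that it is optimal under $V$. To see this, subtract $2\delta$ from $V(a)$ and use the logit formula.

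**(F2)** Any subset of a ball of radius $R$ in an $r$-dimensional seminormed space contains an $\eta$-net of itself with at most $(1+2R/\eta)^r$ points.

### A.1 Proof of Theorem 1

Part (a) follows from the next lemma with $\hat s=s(y)$.

**Lemma 1.** *Fix $y$ and deterministic vectors $\hat s_i\in\mathbb R^q$. Let $H(y,\hat s)=\#\{i:b_i(\hat s_i)\ne y_i\}$. Then*
$$
\mathbb E\big[\mathcal N(y)2^{H(y,\hat s)}\big]\le\mathcal L(y)\exp\Big(CN+2\kappa\sum_i|\hat s_i-s_i(y)|\Big).
$$

*Proof. Step 1: one support.* Let $T$ be a set of $t$ pairs $(i,a)$ with $a\ne y_i$, and let $T_i$ be the set of actions paired with $i$. Consider mixed profiles in which each $i$ has support $T_i\cup\{y_i\}$. They are parametrized by the probabilities $\sigma=(\sigma_{ia})_{(i,a)\in T}$, which range over an open set $\Omega_T$ of volume $\prod_i1/|T_i|!$.

Let $V_i(a,\sigma)$ be the expectation of $v_i(a,s_i)$ under $\sigma$. It is a polynomial in $\sigma$. Let $P_i(a,\sigma)$ be the associated logit probabilities. The profile $\sigma$ is an equilibrium exactly when

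$$
\varepsilon_i(a)-\varepsilon_i(y_i)\le\Phi_{ia}(\sigma):=V_i(y_i,\sigma)-V_i(a,\sigma)
$$

for all $(i,a)$, with equality on $T$. Write $\Phi_T=(\Phi_{ia})_{(i,a)\in T}$. The area formula states that, for Borel $f\ge0$,

$$
\int_{\mathbb R^T}\sum_{\sigma:\Phi_T(\sigma)=x}f(\sigma)\,dx=\int_{\Omega_T}f\,|\det\partial\Phi_T|\,d\sigma .
$$

Apply it with $x$ equal to the shock differences indexed by $T$, and then integrate over the remaining differences. The contribution of $T$ to the expectation in the lemma is

$$
\int_{\Omega_T}|\det\partial\Phi_T(\sigma)|\prod_if_i(\sigma)\,d\sigma. \tag{A.1}
$$

Here $f_i$ is the density of player $i$'s shock differences, multiplied by $2^{\mathbb 1\{b_i(\hat s_i)\ne y_i\}}$, evaluated at her equalities and integrated over her inequalities. For empty $T$, (A.1) means $\prod_if_i$.

Let $\delta_i=\max_a|V_i(a,\sigma)-v_i(a,s_i(y))|$. Changing $j$'s action changes $v_i$ by at most $\sqrt2\kappa w_{ij}$, so $\sum_i\delta_i\le\sqrt2\kappa t$. If $T_i$ is empty, (F1) and $2-e^{-x}\le e^x$ give

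$$
f_i\le\mathcal M_i(y_i\mid s_i(y))\exp\big(4\delta_i+2\kappa|\hat s_i-s_i(y)|\big).
$$

If $T_i$ is nonempty, integrate over the common utility $x$ of the tied actions. Abbreviating $V_a=V_i(a,\sigma)$,

$$
f_i\le2\int\prod_{a\in T_i\cup\{y_i\}}e^{V_a-x}\,\exp\Big(-\sum_be^{V_b-x}\Big)dx
=2|T_i|!\prod_{a\in T_i\cup\{y_i\}}P_i(a,\sigma).
$$

This is at most $2|T_i|!\,e^{2\delta_i}\mathcal M_i(y_i\mid s_i(y))$. Finally, $|\partial\Phi_{ia}/\partial\sigma_{jb}|\le3\kappa w_{ij}$, so Hadamard's inequality gives

$$
|\det\partial\Phi_T|\le(3\kappa)^tD_T,\qquad D_T^2:=\prod_{(i,a)\in T}\ \sum_{(j,b)\in T}w_{ij}^2 .
$$

The factorials cancel against the volume of $\Omega_T$. Thus (A.1) is at most $C_0^tD_T\,\mathcal L(y)\exp(2\kappa\sum_i|\hat s_i-s_i(y)|)$ for a constant $C_0$.

*Step 2: summing over supports.* Expanding the product gives

$$
\sum_{|T|=t}D_T^2\le\frac{K^t}{t!}\sum_{g:[t]\to[t]}\ \sum_{i_1,\dots,i_t}\ \prod_{k=1}^tw^2_{i_ki_{g(k)}} .
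$$

Suppose the graph $k\mapsto g(k)$ has $m(g)$ components. Each contains exactly one cycle. Bound one edge of each cycle by $d^{-2}$ and delete it. Sum over the remaining trees starting from their leaves, using $\sum_iw_{ij}^2\le1/d$. Each root contributes $I$, so the inner sum is at most $N^{m(g)}d^{-t}$.

A map $g$ is specified by its $k$ cyclic points, a permutation of them, and the images of the other points. The sum of $N^{\#\text{cycles}}$ over permutations of $k$ points is $N(N+1)\cdots(N+k-1)$. Hence

$$
\sum_gN^{m(g)}\le\sum_k\binom tk(N+t)^kt^{t-k}=(N+2t)^t .
$$

There are at most $(KI)^t/t!$ sets $T$ of size $t$. For $t\ge1$, Cauchy–Schwarz and $t!\ge(t/e)^t$ now give

$$
\sum_{|T|=t}C_0^tD_T\le\frac{\big(C_0K\sqrt{N(N+2t)}\big)^t}{t!}\le\frac{\big(CN+t/(2e)\big)^t}{t!}\le2^{-t}\Big(1+\frac{2eCN}t\Big)^t\le2^{-t}e^{2eCN}.
$$

Summing over $t$ proves the lemma. ∎

**Lemma 2.** *Let $\xi_1,\dots,\xi_I$ be independent centered vectors with $|\xi_i|\le2$. If $\Gamma$ is a conformable block matrix with $\|\Gamma\|\le1/23$, then*
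$$
\log\mathbb Ee^{\xi^\top\Gamma\xi}\le4\sum_i\|\Gamma_{ii}\|+256\|\Gamma\|_F^2 .
$$

*Proof.* The diagonal blocks contribute at most $4\sum_i\|\Gamma_{ii}\|$. The off-diagonal part is the average of $4\xi_S^\top\Gamma_{SS^c}\xi_{S^c}$ over all subsets $S$ of players. By Jensen's inequality it suffices to treat one $S$. Hoeffding's lemma gives $\mathbb Ee^{x^\top\xi}\le e^{2|x|^2}$. With $g$ an independent standard Gaussian vector,

$$
\mathbb Ee^{4\xi_S^\top\Gamma_{SS^c}\xi_{S^c}}\le\mathbb Ee^{32|\Gamma_{SS^c}\xi_{S^c}|^2}
=\mathbb Ee^{8g^\top\Gamma_{SS^c}\xi_{S^c}}\le\mathbb Ee^{128|\Gamma_{SS^c}^\top g|^2}\le e^{256\|\Gamma\|_F^2}.
$$

The last step diagonalizes the Gaussian quadratic form and uses $(1-x)^{-1/2}\le e^x$ on $[0,1/2]$. ∎

I next construct the family of reference exposures. The block matrix $W=(W_{ij})$ satisfies $\|W\|_F^2\le N$. Fix a sufficiently small constant $\tau>0$. Use the singular value decomposition to write $W=\Lambda+B$, where $\Lambda$ contains the singular values above $\tau$. Let $B_0$ be the part of $B$ with singular values at most $\tau/\sqrt\ell$. With $\|\cdot\|_*$ the nuclear norm,

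$$
\operatorname{rank}\Lambda\le N/\tau^2,\qquad\|\Lambda\|_*\le N/\tau,\qquad\operatorname{rank}(B-B_0)\le N\ell/\tau^2 .
$$

Let $\mathcal U$ be the ball of radius $\sqrt I$ in the range of $\Lambda$. It contains every $\Lambda\mathbf y$, since this vector is an orthogonal projection of $s(y)=W\mathbf y$.

The map $\mathcal M(s)=(\mathcal M_i(\cdot\mid s_i))_i$ is $C$-Lipschitz. For small $\tau$, the map $s\mapsto u+B\mathcal M(s)$ is therefore a contraction with modulus at most $1/2$. Its fixed point $s^u$ satisfies

$$
|s^u-s^{u'}|\le2|u-u'|. \tag{A.2}
$$

Let $\bar k=\lceil\log_2d\rceil$ and $\mathcal U_0=\{0\}$. For $1\le k\le\bar k$, use (F2) to choose a $2^{-k}\sqrt I$-net $\mathcal U_k$ of $\mathcal U$ with $\log|\mathcal U_k|\le CNk$. Given $y$, let $u=u(y)$ be a point of $\mathcal U_{\bar k}$ nearest to $\Lambda\mathbf y$, and put $\xi=\xi(y)=\mathbf y-\mathcal M(s^u)$. Then

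$$
s(y)=s^u+B\xi+(\Lambda\mathbf y-u),\qquad|\Lambda\mathbf y-u|\le\sqrt I/d. \tag{A.3}
$$

Define $\Psi(y)=|B\xi|^2+\ell|B_0\xi|^2\ge0$. The next lemma implies part (b).

**Lemma 3.** $\sum_y\mathcal L(y)e^{\Psi(y)}\le e^{CN\ell}$.

*Proof.* Fix $u\in\mathcal U_{\bar k}$. Let $J$ be block diagonal, with $J_i$ the Jacobian of $s\mapsto(v_i(a,s))_a$ at $s_i^u$. The function $\log\mathcal M_i(y_i\mid\cdot)$ has bounded gradient and Hessian, and its gradient at $s_i^u$ is $J_i^\top\xi_i$.

Dropping the last term of (A.3) changes $\log\mathcal L(y)$ by at most $C\sqrt I\cdot\sqrt I/d=CN$. Taylor's theorem then gives, when $u(y)=u$,

$$
\mathcal L(y)e^{\Psi(y)}\le e^{CN}e^{\xi^\top\Gamma\xi}\prod_i\mathcal M_i(y_i\mid s_i^u),
\qquad
\Gamma=JB+CB^\top B+\ell B_0^\top B_0 . \tag{A.4}
$$

For small $\tau$, we have $\|\Gamma\|\le1/23$ and $\|\Gamma\|_F^2\le CN\ell$. The two positive semidefinite terms of $\Gamma$ have total trace at most $CN\ell$. Because $W_{ii}=0$,

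$$
\sum_i\|B_{ii}\|=\sum_i\|\Lambda_{ii}\|\le\|\Lambda\|_*\le CN,
$$

where the middle inequality applies Cauchy–Schwarz to each rank-one term of $\Lambda$. Hence $\sum_i\|\Gamma_{ii}\|\le CN\ell$.

Under the product distribution in (A.4), the vectors $\mathbf y_i-\mathcal M_i(\cdot\mid s_i^u)$ are independent and centered. By Lemma 2, the right side of (A.4), with $u$ held fixed, sums over all $y$ to at most $e^{CN\ell}$. There are at most $e^{CN\ell}$ values of $u$. ∎

### A.2 Proof of Theorem 2

Deterministic payoffs are bounded by $2\kappa$ on the unit ball, so the logit probabilities are bounded below. The negative Hessian of $\log\mathcal L_\theta(y)$ is the sum over players of the logit covariance matrices of $z_i$. Therefore

$$
-\delta^\top\nabla^2\log\mathcal L_\theta(y)\,\delta\ge cI\|\delta\|_y^2. \tag{A.5}
$$

Comparing $\theta$ and $\theta'$ with their midpoint and using Theorem 1(b), we obtain a constant $c_0>0$ such that

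$$
\sum_y\sqrt{\mathcal L_\theta(y)\mathcal L_{\theta'}(y)}\;e^{c_0I\|\theta-\theta'\|_y^2}\le\sum_y\mathcal L_{(\theta+\theta')/2}(y)\le e^{C_1N\ell}. \tag{A.6}
$$

In part (a), $\phi\le e^{C_1N}\sqrt{\mathcal L_\theta\mathcal L_{\theta'}}$. Thus $\mathbb E_\phi e^{c_0I\|\theta-\theta'\|_Y^2}\le e^{2C_1N\ell}$, and Jensen's inequality gives the claim.

For part (b), put

$$
X_\theta=\log\mathcal L_\theta(Y)-\log\mathcal L_{\theta_0}(Y)+2c_0I\|\theta-\theta_0\|_Y^2 .
$$

Theorem 1(a) and (A.6) give $\mathbb Ee^{X_\theta/2}\le e^{2C_1N\ell}$. In the seminorm $\max_{i,a,y}|\delta^\top z_i(a,s_i(y))|$, the set $\Theta$ lies within $4\kappa$ of $\theta_0$. By (F2), it has a $1/d$-net with at most $e^{Cp\ell}$ points. Moving $\theta$ to the net changes $X_\theta$ by at most $CN$.

For large $C_2$, Markov's inequality and a union bound now give $\sup_\theta X_\theta\le t_\alpha$ with probability at least $1-\alpha$. On this event $\theta_0\in\hat\Theta$, and every $\theta\in\hat\Theta$ satisfies $2c_0I\|\theta-\theta_0\|_Y^2\le2t_\alpha$. ∎

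### A.3 Proof of Theorem 3

By (A.5) and the definition of $\hat\theta$,

$$
\lambda(Y)|\hat\theta-\theta_0|\le C|\nabla\log\mathcal L_{\theta_0}(Y)|/I .
$$

Fix a coordinate $g$ of $z$. The corresponding coordinate of the score is

$$
\mathcal S=\sum_i\tilde g_i(Y_i,s_i(Y)),\qquad\tilde g_i(a,s)=g_i(a,s)-\sum_b\mathcal M_i(b\mid s)g_i(b,s).
$$

It suffices to prove $\mathbb E|\mathcal S|\le C\sqrt{IN}$ in part (a), and $\mathbb E|\mathcal S|\le C(\sqrt I+N)$ in part (b). The claim about the sharp set then follows by applying the theorem at two of its points and using the triangle inequality.

Let $\Pi$ be the projection onto the unit ball of $\mathbb R^q$, and put $\zeta_i(s)=\tilde g_i(b_i(\Pi s),\Pi s)$. The function $\tilde g_i(a,\cdot)$ is bounded and $C$-Lipschitz on that ball. The processes $\zeta_i$ are independent, centered and bounded. By (F1),

$$
\mathbb E(\zeta_i(s)-\zeta_i(s'))^2\le C|s-s'|. \tag{A.7}
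$$

**Part (a).** *Step 1: approximating exposures.* Let $\mathcal T=\{y:\Psi(y)\le C_3N\ell\}$. For large $C_3$, Theorem 1(a) and Lemma 3 give
$$
\mathbb P(Y\notin\mathcal T)\le e^{-N\ell}\le1/d.
$$

For $y\in\mathcal T$, the vector $(B-B_0)\xi(y)$ lies in the ball of radius $\sqrt{C_3N\ell}$ in a fixed subspace of dimension at most $CN\ell$. Choose a $\sqrt N$-net $\mathcal V$ of this ball with $\log|\mathcal V|\le CN\ell^2$. Let $\nu(y)\in\mathcal V$ be a nearest point, and set $\hat s(y)=s^{u(y)}+\nu(y)$.

Since $|B_0\xi|^2\le C_3N$ on $\mathcal T$, (A.3) gives $|s(y)-\hat s(y)|\le C\sqrt N$. Hence

$$
\sum_i|s_i(y)-\Pi\hat s_i(y)|\le C\sqrt{IN}.
$$

*Step 2: approximating actions.* If $Y\in\mathcal T$, let $H$ be the number of players with $b_i(\Pi\hat s_i(Y))\ne Y_i$. Otherwise let $H=0$. Sum Lemma 1 over $y\in\mathcal T$ and use Theorem 1(b). Since $N\ell\le C\sqrt{IN}$, this gives $\mathbb E2^H\le e^{C\sqrt{IN}}$, so $\mathbb EH\le C\sqrt{IN}$. Writing $X(s)=\sum_i\zeta_i(s_i)$, we conclude that

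$$
\mathbb E|\mathcal S|\le C\sqrt{IN}+\mathbb E\max_{u\in\mathcal U_{\bar k},\,\nu\in\mathcal V}|X(s^u+\nu)| .
$$

*Step 3: chaining.* Take at most $e^m$ deterministic pairs $(s,s')$ with $|s-s'|\le\eta\sqrt I$, where $m\ge1$. By (A.7), each $X(s)-X(s')$ has variance at most $CI\eta$. Bernstein's inequality and a union bound give

$$
\mathbb E\max|X(s)-X(s')|\le C\big(\sqrt{I\eta m}+m\big).
$$

Link $s^u+\nu$ to $s^u$, and link each point of $\mathcal U_k$ to a nearest point of $\mathcal U_{k-1}$. By (A.2) and $\mathbb E|X(s^0)|\le C\sqrt I$, the expected maximum in Step 2 is at most

$$
C\sqrt I+C\sum_{k=1}^{\bar k}\Big(\sqrt{INk2^{-k}}+Nk\Big)+C\Big(\sqrt{IN\ell^{5/2}d^{-1/2}}+N\ell^2\Big).
$$

This is at most $C\sqrt{IN}$, because $\sqrt{IN}=N\sqrt d$ and $\ell^{5/2}\le C\sqrt d$.

**Part (b).** *Step 1: iterated dominance.* Fix a set $S$ of players and start from the full action sets. Whenever a player outside $S$ has a strictly dominant action against the current sets, fix her action. Let $R^S=\times_jR^S_j$ be the terminal product set. It depends only on shocks outside $S$, it increases with $S$, and it contains the support of every equilibrium.

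Let $E_i^S$ be the event that $i$ has no strictly dominant action against $R^S_{-i}$. Define

$$
\delta_i^S=\sum_jw_{ij}\mathbb 1\{|R_j^S|>1\},\qquad D_k=\max_{i,\ |S|\le k}\big(\mathbb E(\delta_i^S)^2\big)^{1/2}\le1 .
$$

Given the shocks outside $S$, the events $E_i^S$ for $i\in S$ are independent, with probabilities at most $\rho\delta_i^S$.

Let $|S|\le k$ and $j\notin S$. The event $|R_j^S|>1$ implies $E_j^{S'}$ for every $S'\supseteq S\cup\{j\}$. Its probability is therefore at most $\rho D_{k+2}$. For distinct $j,j'\notin S$, taking $S'=S\cup\{j,j'\}$ bounds the joint probability by $\rho^2D_{k+2}^2$. Consequently

$$
D_k\le\frac kd+\Big(\frac{\rho D_{k+2}}d+\rho^2D_{k+2}^2\Big)^{1/2}\le\frac{k+1}d+\rho D_{k+2}.
$$

Iterating gives $D_2\le C/d$.

*Step 2: the score.* Let $y^S$ be the lexicographically first element of $R^S$. For $i\in S$, put

$$
\zeta_i^S=\zeta_i(s_i(y^S)),\qquad\chi_i^S=\mathbb 1(E_i^S)+\delta_i^S .
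$$

Abbreviate the sets $\{i\}$ and $\{i,j\}$ by $i$ and $ij$. Outside $E_i^S$, we have $Y_i=b_i(s_i(y))$ for all $y\in R^S$. Also, $s_i$ varies by at most $\sqrt2\delta_i^S$ on $R^S$. Hence

$$
|\tilde g_i(Y_i,s_i(Y))-\zeta_i^i|\le C\chi_i^i,\qquad|\zeta_i^i-\zeta_i^{ij}|\le C\chi_i^{ij}.
$$

The first inequality gives $\mathbb E|\mathcal S-\sum_i\zeta_i^i|\le CID_2\le CN$.

Each $\zeta_i^S$ has conditional mean zero given $\varepsilon_{-i}$, and $\zeta_i^{ij}$ does not depend on $\varepsilon_j$. Thus, for $i\ne j$,

$$
\mathbb E\zeta_i^i\zeta_j^j=\mathbb E(\zeta_i^i-\zeta_i^{ij})(\zeta_j^j-\zeta_j^{ij})\le C\,\mathbb E\chi_i^{ij}\chi_j^{ij}\le CD_2^2 .
$$

It follows that $\mathbb E(\sum_i\zeta_i^i)^2\le C(I+N^2)$, which completes the proof. ∎

### A.4 Proof of Theorem 4

Constants here depend on $\theta^\circ$ and are uniform over a small neighborhood of it. Put $r(m)=F(h+\Delta m)$ and $F_k=r(k/(n-1))$. Let $\mathrm{KL}$ denote relative entropy and $\mathrm{kl}$ its Bernoulli version.

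Let $U_i$ be the least $k\in\{0,\dots,n-1\}$ with $\epsilon_i\le h+\Delta k/(n-1)$, and let $U_i=n$ if there is none. Almost surely, player $i$ prefers action 1 exactly when at least $U_i$ others choose it. Let $Z_k=\#\{i:U_i\le k\}$, and let $G$ be the set of values of $\sum_iy_i$ over pure equilibria. Then

$$
k\in G\iff Z_{k-1}=Z_k=k,\qquad\min G=\min\{k\ge0:Z_k\le k\}. \tag{A.8}
$$

Thus $G$ is nonempty, and each of its elements corresponds to one equilibrium. Relabeling the actions replaces $U_i$ by $n-U_i$, $k$ by $n-k$, and $(h,\Delta)$ by $(-h-\Delta,\Delta)$.

Since $(F_{k-1}/F_k)^k\ge c$, Stirling's formula gives

$$
\mu_k:=\mathbb P(k\in G)=\binom nkF_{k-1}^k(1-F_k)^{n-k}\ge\frac c{\sqrt n}e^{-n\,\mathrm{kl}(k/n\,\|\,F_k)}. \tag{A.9}
$$

For $0<k<n$, the probability $\mathbb P_\theta(U_i=k)$ is the integral of $\Delta F'(h+\Delta s)$ over a fixed interval. Since $|F''|\le F'$, its logarithm has bounded gradient in $\theta$. The same holds for $k=0,n$.

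The score $S$ of $U=(U_i)_i$ in any unit direction is therefore a sum of $n$ independent, bounded, centered variables. For a nonempty event $E$ determined by $U$, Jensen's inequality and Hoeffding's lemma give $\exp(x\,\mathbb E[S\mid E])\le e^{Cnx^2}/\mathbb P_\theta(E)$ for all real $x$. Optimizing over $x$ yields

$$
|\nabla\mathbb P_\theta(E)|\le C\sqrt n\,\mathbb P_\theta(E)\sqrt{\log(1/\mathbb P_\theta(E))}. \tag{A.10}
$$

**Lemma 4.** *Parameters $\theta,\theta'$ are $\eta$-equivalent if, for all $A\subseteq\{0,\dots,n\}$,*
$$
\mathbb P_\theta(G\subseteq A)+\mathbb P_{\theta'}(G\subseteq A^c)\le1+\eta. \tag{A.11}
$$

*Proof.* I use the finite form of Strassen's (1965) theorem, a case of the max-flow min-cut theorem. Two laws $P,P'$ can be coupled so that a given relation fails with probability at most $\eta$, provided $P(\mathcal F)\le P'(\text{points related to some point of }\mathcal F)+\eta$ for every $\mathcal F$.

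Apply this to the two laws of $G$, relating sets that intersect. The hypothesis follows from (A.11), with $A$ the union of the sets in $\mathcal F$. Select an element from each coupled set, taking a common element whenever possible. The conditional laws of these elements given the respective sets define two selection rules. Both are invariant to permutations of the players, so under each the profile is uniform given its sum. ∎

**Part (a).** *Step 1: estimates for $\mu_k$.* Since $\Delta<4$, the map $r$ has a unique fixed point $m^*$, bounded away from 0 and 1. Let $k^*$ be an integer nearest to $nm^*$. With $m=(k+1)/(n+1)$, expanding the exact formula in (A.9) gives, uniformly in $0\le k<n$,

$$
\log\frac{\mu_{k+1}}{\mu_k}=\operatorname{logit}r(m)-\operatorname{logit}m+\Delta\,(m-r(m))+O(1/n).
$$

The logit function has slope at least 4, and $m-r(m)\ge(1-\Delta/4)(m-m^*)$ for $m\ge m^*$. Hence, for $k\ge k^*$,

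$$
\log(\mu_{k+1}/\mu_k)\le\big(C-c(k-k^*)\big)/n. \tag{A.12}
$$

Put $x=(k-k^*)/\sqrt n$. Summing (A.12), and using $\mathrm{kl}(k/n\|F_k)\le C(k/n-F_k)^2$ in (A.9), we obtain

$$
\sum_{j\ge k}\mu_j\le\frac{C\sqrt n\,\mu_k}{1+x},\qquad\sqrt n\,\mu_k\ge ce^{-Cx^2}. \tag{A.13}
$$

Now let $j\in\{2,3\}$ and $k\ge k^*$. Both $k-j$ and $k$ belong to $G$ if $k-j$ players have $U_i<k-j$, another $j$ have $U_i=k-1$, and the rest have $U_i>k$. Since $k\ge cn$,

$$
\mathbb P(\{k-j,k\}\subseteq G)\ge\binom nk\binom kjF_{k-j-1}^{k-j}(F_{k-1}-F_{k-2})^j(1-F_k)^{n-k}\ge c\mu_k. \tag{A.14}
$$

*Step 2: a boundary inequality.* Fix a nonempty proper subset $A$, and put

$$
a=\mathbb P(G\subseteq A),\qquad b=\mathbb P(G\cap A\ne\emptyset),\qquad g=b-a,\qquad t=\min(b,1-a).
$$

The function $\omega(t)=t\sqrt{\log(e/t)}$ is increasing on $(0,1]$. I claim that $\omega(t)\le C\sqrt n\,g$.

Both $g$ and $t$ are unchanged when $A$ is replaced by $A^c$, so assume $k^*\notin A$. Since $\sum_{j\in A}\mu_j\ge t$, we may also assume, relabeling actions if necessary, that $\sum_{j\in A,\,j>k^*}\mu_j\ge t/2$. Let $k$ be the least element of $A$ above $k^*$.

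By (A.13), $t\le T:=C\sqrt n\mu_k/(1+x)$ and $\log(e/\min(T,1))\le C(1+x)^2$. Thus
$$
\omega(t)\le\omega(\min(T,1))\le C\sqrt n\,\mu_k.
$$

Because $k\in A$ and $k-1\notin A$, one of the pairs $\{k-3,k\}$ and $\{k-3,k-1\}$ meets both $A$ and $A^c$. Since $g$ is the probability that $G$ meets both, (A.14) and (A.12) give $g\ge c\min(\mu_k,\mu_{k-1})\ge c\mu_k$. This proves the claim.

*Step 3: changing the parameter.* Both $\min(a,1-a)$ and $\min(b,1-b)$ are at most $t$. Applying (A.10) to the relevant events or their complements gives

$$
|\nabla a|+|\nabla b|\le C\sqrt n\,\omega(t)\le Cng .
$$

Let $\delta=|\theta-\theta^\circ|$. By Grönwall's inequality, $g\le e^{Cn\delta}g(\theta^\circ)$ on the segment joining the two parameters. If $n\delta$ is at most a small constant, then

$$
a(\theta)\le a(\theta^\circ)+Cn\delta e^{Cn\delta}g(\theta^\circ)\le b(\theta^\circ).
$$

This is (A.11) with $\eta=0$.

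**Part (b).** Let $r^\circ$ be the function $r$ at $\theta^\circ$, and put $\psi(m)=\mathrm{kl}(m\|r^\circ(m))$. The function $r^\circ$ fixes $1/2$ and has slope above one there. Hence there is $m_0\in(0,1/2)$ with $r^\circ(m_0)<m_0$. Let $k_0=\lfloor nm_0\rfloor$.

Call $U_i$ *low* if $U_i\le k_0$, *high* if $U_i\ge n-k_0$, and *middle* otherwise. Each class has probability at least some $c_*>0$. Let $U_i^-$ equal $U_i$ when it is low and a blank symbol otherwise. Define $U_i^+$ in the same way for high values.

**Lemma 5.** *There is $\gamma>1$, depending only on $c_*$, such that events $E_-$ and $E_+$ determined respectively by $U^-$ and $U^+$ satisfy*
$$
\mathbb P(E_-\cap E_+)\le\max\{\mathbb P(E_-),\mathbb P(E_+)\}^\gamma .
$$

*Proof.* Let $P$ be the law of $U_i$, and let $Q$ be any law on the same set. Write $P^\pm,Q^\pm$ for the induced laws of $U_i^\pm$. I first show that, with $\beta=2c_*^4$,

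$$
\mathrm{KL}(Q^-\|P^-)+\mathrm{KL}(Q^+\|P^+)\le(2-\beta)\,\mathrm{KL}(Q\|P). \tag{A.15}
$$

By the chain rule, each within-class divergence appears at most once on the left. It therefore suffices to treat laws on the three classes. Let $x_-,x_0,x_+$ be the ratios $Q/P$ on these classes. The chain rule and Pinsker's inequality give

$$
\mathrm{KL}(Q\|P)-\mathrm{KL}(Q^-\|P^-)\ge2(Q_+P_0-Q_0P_+)^2\ge\beta(x_+-x_0)^2,
$$

and the same holds with the signs exchanged. Also

$$
\mathrm{KL}(Q\|P)\le\operatorname{Var}_P(Q/P)\le(x_+-x_0)^2+(x_--x_0)^2.
$$

Adding the two lower bounds proves (A.15).

Now let $\mathbb Q$ be the law of $U$ conditional on $E_-\cap E_+$, which we may assume is nonempty. Apply (A.15) to the conditional law of each $U_i$ given its predecessors. By convexity of relative entropy, conditioning only on the predecessors' $U^-$ or $U^+$ values decreases the corresponding expected divergence. The chain rule therefore gives

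$$
-\log\mathbb P(E_-)-\log\mathbb P(E_+)\le\mathrm{KL}(\mathbb Q^-\|\mathbb P^-)+\mathrm{KL}(\mathbb Q^+\|\mathbb P^+)\le-(2-\beta)\log\mathbb P(E_-\cap E_+).
$$

Take $\gamma=2/(2-\beta)$. ∎

Let $\pi$ be the largest of $\mathbb P(\min G>k_0)$ and $\mathbb P(\max G<n-k_0)$ under the two parameters. By (A.8), $\min G>k_0$ implies $Z_{k_0}>k_0$. Chernoff's bound and symmetry give

$$
\pi\le\exp\big(-n(\psi(m_0)-o(1))\big), \tag{A.16}
$$

uniformly over $|\theta-\theta^\circ|\le n^{-1/2}$.

Inequality (A.11) is immediate unless one of its two probabilities exceeds $1/2$. In that case, name the parameters $\theta_1,\theta_2$ and replace $A$ by $A^c$ if necessary, so that

$$
t:=\mathbb P_{\theta_1}(G\cap A\ne\emptyset)<1/2 .
$$

We must show $\mathbb P_{\theta_2}(G\subseteq A)\le t+\eta$. We may assume that the event $\{G\subseteq A\}$ is nonempty.

By (A.8), the event $E_-=\{\min G\in A\}\cup\{\min G>k_0\}$ is determined by $U^-$. Likewise, $E_+=\{\max G\in A\}\cup\{\max G<n-k_0\}$ is determined by $U^+$. Both contain $\{G\subseteq A\}$ and have $\theta_1$-probability at most $t+\pi$. By Lemma 5,

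$$
\mathbb P_{\theta_1}(G\subseteq A)\le(t+\pi)^\gamma .
$$

By (A.10), the function $\sqrt{\log(1/\mathbb P_\theta(G\subseteq A))}$ is $C\sqrt n$-Lipschitz in $\theta$. For large $n$, we have $t+\pi\le2/3$. Put $\gamma'=(1+\gamma)/2$. If $\sqrt n|\theta_1-\theta_2|$ is at most a small constant, it follows that

$$
\mathbb P_{\theta_2}(G\subseteq A)\le(t+\pi)^{\gamma'}\le(2/3)^{\gamma'-1}(t+\pi). \tag{A.17}
$$

Thus (A.11) holds with $\eta=\pi\le e^{-cn}$.

*Exact equivalence.* Suppose $\Delta^\circ\ge8$. I claim that $m_0$ can be chosen to maximize $\psi$ on $[0,1]$. By symmetry, there is a maximizer in $[0,1/2]$, and $\psi(1/2)=0$.

The function $r^\circ$ is convex on $[0,1/2]$, and $r^\circ(0.03)\le F(-3.76)<0.03$. Hence any $m<1/2$ with $m\le r^\circ(m)$ satisfies $m<0.03$ and $\psi(m)\le-\log0.97<0.031$. On the other hand, Pinsker's inequality gives
$$
\psi(1/4)\ge2(1/4-F(-2))^2>0.033.
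$$
The maximizer therefore satisfies $r^\circ(m_0)<m_0<1/2$, which proves the claim.

With this choice, (A.9) gives $t\ge\min_k\mu_k\ge\exp(-n(\psi(m_0)+o(1)))$. Define $e_0=(3/2)^{\gamma'-1}-1>0$. If $\pi\le e_0t$, the last expression in (A.17) is at most $t$. Otherwise, (A.16) and $\gamma'>1$ give, for large $n$,

$$
(t+\pi)^{\gamma'}\le\big((1+1/e_0)\pi\big)^{\gamma'}\le\min_k\mu_k\le t .
$$

In both cases (A.11) holds with $\eta=0$. ∎

*Remark.* At $(h,\Delta)=(-2,4)$, we have $|r(m)-m|\le C|m-1/2|^3$. Then (A.9) gives $\mu_k\ge cn^{-1/2}$ for $|k-n/2|\le n^{5/6}$. A union of $I/n$ cliques thus has at least $(cn^{1/3})^{I/n}$ pure equilibria in expectation. For large $n$, this matches the order of the exponent in Theorem 1(b).

### A.5 Proof of Theorem 5

*Upper bounds.* Double stochasticity gives

$$
\lambda(Y)=\frac1I\sum_is_i(Y)^2\ge\Big(\frac1I\sum_iY_i\Big)^2 .
$$

Action 1 is strictly dominant whenever $\epsilon_i<-2\bar\Delta$. By Hoeffding's inequality, $\lambda(Y)\ge c$ except with probability $e^{-cI}$. Since the parameter space is bounded, Theorem 3 gives both upper bounds for the logit estimator.

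*Lower bounds.* Suppose two parameters at distance $\delta$ have outcomes whose laws are within total variation distance $1/2$. By the triangle inequality, every estimator then has expected error at least $\delta/4$ at one of them. I take $h_i=-\bar\Delta/2$ and compare $\bar\Delta$ with $\bar\Delta-\delta$.

First use one clique of size $I$ and select its least equilibrium, which is a fixed function of $U$. Inequality (A.10) holds for every clique size and bounds the total variation distance by $C\sqrt I\delta$. Hence $\mathcal R(I,d)\ge cI^{-1/2}$. This settles all cases with $I<n_0$.

If $I\ge n_0$, let $n_1=\max(d+1,n_0)$. Partition the players into cliques with sizes in $[n_1,2n_1)$. This network satisfies Assumption 1, and every clique has size at most $Cd$. Apply the selections of Theorem 4 independently across cliques.

If $\bar\Delta<4$, the two outcome laws coincide for $\delta=c/d$. If $\bar\Delta\ge8$, they coincide for $\delta=c/\sqrt d$. If $4<\bar\Delta<8$, their distance for $\delta=c/\sqrt d$ is at most $Ie^{-cn_1}$. After enlarging $n_0$, this is at most $1/2$ whenever $\log I\le cd/2$. These bounds complete the proof. ∎
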